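\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\oX}{\mathring{X}}
\newcommand{\oS}{\mathring{S}}
\newcommand{\oQ}{\mathring{\mathcal Q}}
\newcommand{\oj}{\mathring{\jmath}}
\newcommand{\bS}{\overline{S}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fD}{\mathfrak D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\lo}{\longrightarrow}
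\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Gd}{\mathrm{Gd}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\ps}[1]{\{\!\{#1\}\!\}}

\begin{document}
\title{Weights for log convergent cohomologies of SNCL schemes:\\
a proof by the automorphisms of the log point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}ABSTRACT\end{center}
\noindent
Let $X$ be a simple normal crossing log scheme over the reduction of a flat
$p$-adic formal family $S$ of log points. Nakkajima has constructed a
weight-filtered complex in the convergent topos of the underlying scheme of $X$
which calculates the log convergent cohomology of $X/S$. He has compared it with
a complex of Rapoport--Zink type and with the crystalline Steenbrink complex.
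We give a short proof of these results for every coherent convergent isocrystal on
the underlying scheme. The automorphisms of the log point give a monodromy operator
on a sheaf, and this defines the filtered complex without an embedding system.
Its properties reduce to two lemmas on power series. We also show that Nakkajima's
modified direct image is isomorphic to the usual derived direct image.

\begin{center}{\bf Contents}\end{center}
\noindent
\S\ref{sec:intro}. Introduction\\
\S\ref{sec:disc}. Open discs in convergent topoi\\
\S\ref{sec:mon}. Monodromy operators and Steenbrink filtered complexes\\
\S\ref{sec:lin}. Linearized de Rham complexes\\
\S\ref{sec:pur}. $p$-adic purity\\
\S\ref{sec:fun}. Functoriality\\
\S\ref{sec:com}. Comparison theorems\\
References

\section{Introduction}\label{sec:intro}
The aim of this paper is to give a short proof of the main results of
Nakkajima's paper \cite{nw}.

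The weight spectral sequence of a semistable family has two classical
constructions. Steenbrink \cite{st} filters a log de Rham complex by the number
of poles. Rapoport and Zink \cite{rz} (see also \cite{nd}) start from the nearby
cycles with their monodromy, and use the canonical filtration $\tau$ on the mapping
fiber. The $p$-adic constructions of Mokrane \cite{mo} and Nakkajima \cite{nb}
follow Steenbrink. Nakkajima and Shiho \cite{ns} found that the pole filtration
becomes $\tau$ in the convergent topos, in the case of a smooth scheme with a
simple normal crossing divisor. The paper \cite{nw} treats SNCL (=simple normal
crossing log) schemes. We first recall its setting.

Let $\cV$ be a complete discrete valuation ring of mixed characteristics $(0,p)$
with perfect residue field and fraction field $K$, and fix $\pi\neq0$ in its
maximal ideal. Let $S$ be a $p$-adic formal family of log points, flat and
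topologically of finite type over $\cV$. Thus the log structure of $S$ is locally
free on one generator $t$, which maps to $0\in\cO_S$. Set $S_1:=S\bmod\pi$.
Let $X$ be an SNCL scheme of finite type over $S_1$ with smooth components
$\oX_\lambda$. Zariski locally there is a strict \'etale morphism
\begin{equation*}
X\lo\{x_1\cdots x_r=0\}\subset{\mathbb A}^d_{\oS_1}\qquad(1\leq r\leq d),
\tag{1.0.1}\label{eq:chart}
\end{equation*}
where the log structure is free on $x_1,\ldots,x_r$, we have $t=x_1\cdots x_r$, and the
components are the loci $x_i=0$ $(i\leq r)$. Let $a^{(m)}\colon\oX^{(m)}\to\oX$ be the disjoint
union of the intersections $\oX_I=\bigcap_{\lambda\in I}\oX_\lambda$ with $|I|=m+1$.
The orientation sheaf $\varpi^{(m)}$ is $\bigwedge^{m+1}{\mathbb Z}^I$ on $\oX_I$.
Let $E$ be a coherent isocrystal in $(\oX/\oS)_\conv$, and set
$$E^{(m)}:=a^{(m)}_*(a^{(m)*}E\otimes_{\mathbb Z}\varpi^{(m)}).$$
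Forgetting log structures, we obtain morphisms of topoi
$$\eps_{X/S}\colon (X/S)_\conv\overset{\iota}{\lo}(X/\oS)_\conv
\overset{\eps}{\lo}(\oX/\oS)_\conv .$$

Nakkajima chooses an embedding system of $X$ and builds from it a ``modified''
direct image $(\wt{R}\eps_*\eps^*E,P)$. He shows that it is independent of the
choice and functorial, and that $P=\tau$. From it he defines the filtered complex
$(A_\conv(X/S,E),P)$. By adjoining a variable he then obtains a second filtered complex
$(A^N_\conv(X/S,E),P)$, of Rapoport--Zink type.

We proceed in the opposite order. In \S\ref{sec:mon} we observe that
$R\iota_*\eps_{X/S}^*E$ is a single sheaf with a canonical endomorphism $N$. Hence
$$\Psi:=R\eps_{X/S*}\eps_{X/S}^*E$$
is an object of $D^+(\cK[N])$, where $\cK$ is the isostructure sheaf. Let $H$ be the
mapping fiber of $N$ on $\Psi$. Let $(A,P)\in{\rm D}^+{\rm F}(\cK)$ be the result of
the construction of Rapoport and Zink applied to $H$ (see (\ref{defi:A})).
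We prove the following four theorems.

\begin{theo}[{\bf $p$-adic purity}]\label{theo:pur}
There are canonical isomorphisms $H\simeq R\eps_*\eps^*E$ and
$$\cH^k(H)\simeq E^{(k-1)}\quad(k>0),\qquad
\cH^0(H)\simeq E\simeq\Ker(E^{(0)}\lo E^{(1)}).$$
\end{theo}

\begin{theo}[{\bf The weight-filtered convergent complex}]\label{theo:main}
$(1)$ There is a canonical isomorphism
$\theta\colon R\eps_{X/S*}\eps_{X/S}^*E\iso A$.

$(2)$ There are canonical isomorphisms
$$\gr^P_kA\simeq\bigoplus_{j\geq\max\{-k,0\}}E^{(2j+k)}[-2j-k]\qquad(k\in{\mathbb Z}).$$

$(3)$ Let $(\cV',\pi',S',X',E')$ be a second set of data. Let $g\colon X'\to X$ be a
morphism over $v\colon S'\to S$, itself over a homomorphism $\cV\to\cV'$ sending $\pi$ into
$\pi'\cV'$. A morphism $\mathring g^*E\to E'$ induces a morphism
$g^*\colon(A,P)\to R\mathring g_*(A',P)$, compatible with $\theta$, identities and compositions.

Define $e\geq1$ by $v^*t\in\cO_{S'}^*t'^e$. Suppose that the components of $X$ and $X'$
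have the same index set and that $g^*x_\lambda\in\cO_{X'}^*x_\lambda'^{\,e}$ for their
local log equations. Then $g^*$ acts on the $j$-th summand in $(2)$ as $e^{j+k}$ times
the usual pull-back.
\end{theo}

For the Frobenius morphism $X\to X\times_{\oS_1,F}\oS_1$ in characteristic $p$ we have
$e=p$; here the target of $v$ is $\oS$ with the log structure generated by $t^p$.
So for an $F$-isocrystal the $j$-th summand carries the Tate twist $(-j-k)$, and we
obtain the weight spectral sequence
\begin{align*}
E_1^{-k,q+k}&=\bigoplus_{j\geq\max\{-k,0\}}
R^{q-2j-k}f^\conv_{\oX^{(2j+k)}/\oS*}(a^{(2j+k)*}E\otimes\varpi^{(2j+k)})(-j-k)
\tag{1.2.1}\label{eq:ss}\\
&\Longrightarrow R^qf^\conv_{X/S*}(\eps^*_{X/S}E).
\end{align*}
Without the twists it exists for every $E$.

\begin{theo}[{\bf Comparison with $(A_\conv,P)$ and $(A^N_\conv,P)$}]\label{theo:N}
There are canonical isomorphisms $(\wt{R}\eps_*\eps^*E,P)\simeq(H,\tau)$ and
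$$(A^N_\conv(X/S,E),P)\simeq(A_\conv(X/S,E),P)\simeq(A,P).$$
\end{theo}

\begin{theo}[{\bf Comparison with the crystalline complex}]\label{theo:crys}
Assume that $\pi\cV$ has a PD-structure. Let $L$ be a crystal on ${\rm Crys}(X/S)$ such that
$K\otimes_\cV L$ is the crystalline isocrystal $\Xi(\eps_{X/S}^*E)$ attached to
$\eps_{X/S}^*E$. Let $(A_{\rm PD},P)$ be the Steenbrink complex of $E$ formed on log
PD-envelopes. There is a canonical isomorphism $Ru_*(A,P)\iso(A_{\rm PD},P)$, and the diagram
$$\begin{CD}
Ru_*A@>{\sim}>>A_{\rm PD}\\
@A{\theta}AA @AA{\theta}A\\
Ru^\conv_{X/S*}\eps_{X/S}^*E@>{\sim}>>Ru^{\rm crys}_{X/S*}L\otimes^L_\cV K
\end{CD}$$
commutes. Here $u\colon(\oX/\oS)_\conv\to\oX_{\rm zar}$ is the projection.
\end{theo}

The complexes in the last two theorems are recalled in \S\ref{sec:com}. In \cite{nw} the complex
$A_{\rm PD}$ is written $A_{\rm iso\text{-}zar}(X/S,\mathring L)$; for $E=\cK$ it is
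$A_{\rm zar}(X/S)\otimes^L_\cV K$ of \cite{nb}. The four theorems contain the statements
(1.4)--(1.9) of \cite{nw}. We do not need the flatness of $E$, which is assumed in
\cite[\S6, \S8]{nw}. We do not repeat the applications, such as the $E_2$-degeneration,
which are deduced there from the comparison with the crystalline theory.

The proof in \cite{nw} is the only earlier one known to us. Ours is simpler for three reasons.

(a) The complex $(A,P)$ is a functor of one derived direct image. Thus no modified direct
image is needed, nor a proof that it is well defined and functorial.
Simplicial topoi and exactifications occur only in \S\ref{sec:com}, because the complexes to
be compared there are defined by them.

(b) One flatness statement, (\ref{lemm:disc}), replaces the results in \cite{nw} and \cite{ns} on the exactness of
linearization functors, on their compatibility with closed immersions, and on the
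injectivity of the pole filtration.

(c) The step $P_0$ is computed by a geometric series, (\ref{lemm:kos}), instead of a
resolution by all the strata. The same lemma shows that the modified direct image,
which \cite{nw} distinguishes from $R\eps_*\eps^*E$, is isomorphic to it.

We use no result of \cite{nw}, \cite{ns} or \cite{nb}, and no comparison theorem between
convergent and crystalline cohomologies. Several ideas are borrowed. Universal enlargements
and convergent linearizations are due to Ogus \cite{oc} and, in the log case, to
Shiho \cite{s2}, \cite{s3}; \S\ref{sec:disc} proves the part that we need.
Proposition \ref{prop:lin} is a form of the Poincar\'e lemma for vanishing cycles of
\cite{ns} and \cite{nw}, and the deduction of $P=\tau$ from residues also comes from these papers.
The sequence (\ref{eq:st}) is Steenbrink's. In the crystalline theory, Beilinson
\cite[1.15]{be} relates the monodromy to the torsor of liftings of $t$.

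The paper is organized as follows. In \S\ref{sec:disc} we prove the two lemmas on power series.
In \S\ref{sec:mon} we define $N$ and $(A,P)$. In \S\ref{sec:lin} we describe $H$ locally.
In \S\ref{sec:pur} and \S\ref{sec:fun} we prove (\ref{theo:pur}) and (\ref{theo:main}).
In \S\ref{sec:com} we prove (\ref{theo:N}) and (\ref{theo:crys}).

\bigskip\noindent
{\bf Notations.}
(1) Log structures are Zariski sheaves. For a log (formal) scheme $Y$, we write $\mathring Y$ for the
underlying (formal) scheme and ${\mathcal M}_Y$ for the log structure.

(2) $\tau_kC$ is the truncation $\tau_{\leq k}C$ of a complex $C$.

(3) $\Gd$ is the Godement resolution, totalized for complexes. On an open subtopos we use the
induced family of points. The composite of $\Gd$ with a direct image is an exact functor
which computes the derived direct image.

\section{Open discs in convergent topoi}\label{sec:disc}
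This section contains all the $p$-adic analysis that we need.

Let $Y/B$ be one of $X/S$, $X/\oS$, $\oX/\oS$, $\oX_I/\oS$. An {\it enlargement} consists of
a fine log $p$-adic formal scheme $T$, topologically of finite type over $B$ and flat over $\cV$,
an exact closed subscheme $U$ whose ideal $J$ satisfies $J^l\subset\pi\cO_T\subset J$ for some $l$,
and a strict $B$-morphism $U\to Y$. Enlargements with Zariski coverings define the topos
$(Y/B)_\conv$. It contains the sheaves
$$\cK(T):=\Gamma(T,\cO_T)\otimes\Q,\qquad\cJ(T):=\Gamma(T,J).$$
We identify $T$ with the sheaf that it represents.

Let $Z$ be a sheaf. An {\it isocrystal over $Z$} is a $\cK$-module $\cF$ on the enlargements
over $Z$ such that $\cF(T)$ is finitely generated over $\cK(T)$ and
$\cF(T')=\cF(T)\otimes_{\cK(T)}\cK(T')$ for all morphisms $T'\to T$ of affine enlargements over $Z$.
The cohomology of $T$ is its Zariski cohomology, so $R\Gamma(T,\cF)=\cF(T)$ if $T$ is affine.

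Let $\mathfrak a$ be an ideal generated by finitely many elements of $\cK(Z)$, and let
$V(\mathfrak a)\subset Z$ be the subsheaf where they vanish. For affine $T$ over $Z$, the sheaf
$V(\mathfrak a)\times_ZT$ is the affine enlargement whose ring is the image of $\cO(T)$ in
$\cK(T)/\mathfrak a$. Thus the derived direct image of $\cF$ from $V(\mathfrak a)$ to $Z$ is
$\cF/\mathfrak a\cF$, and
\begin{equation*}
R\Gamma(V(\mathfrak a),\cF)=R\Gamma(Z,\cF/\mathfrak a\cF).\tag{2.0.1}\label{eq:zero}
\end{equation*}

In the next two lemmas, $T$ is an affine enlargement, $\cF$ is an isocrystal over $T$, and $M:=\cF(T)$.
A finitely generated $\cO(T)$-lattice gives $M$ a Banach norm. Let $y=(y_1,\ldots,y_n)$ be
the coordinates of $\cJ^n$ and set
$$M\ps{y}:=\Big\{\sum_{\nu\in{\mathbb N}^n}c_\nu y^\nu\ \Big|\ c_\nu\in M,\
|c_\nu|\rho^{|\nu|}\to0\text{ for all }\rho<1\Big\}.$$
It is complete for the family of norms $\|\cdot\|_\rho=\sup|c_\nu|\rho^{|\nu|}$. Set
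$\partial_i:=\partial/\partial y_i$. Fix $b_1,\ldots,b_n\in\cO(T)$, and let the polynomial ring
$\Q[z]=\Q[z_1,\ldots,z_n]$ act by $z_i=b_i+y_i$. We write $\otimes_z$ for $\otimes_{\Q[z]}$.

\begin{lemm}\label{lemm:disc}
The module $M\ps y$ is flat over $\Q[z]$. For every finitely generated $\Q[z]$-module $G$,
$$R\Gamma(T\times\cJ^n,\cF\otimes_zG)=M\ps y\otimes_zG.$$
\end{lemm}
\begin{proof}
Let $T_m$ $(m\geq1)$ be the $p$-adic formal spectrum of
$$\cO(T)[y_1,\ldots,y_n,s_1,\ldots,s_n]/(y_i^m-\pi s_i)_i,$$
with the ideal $(J,y)$ and the log structure of $T$. It is an enlargement, and it represents the subsheaf
of $T\times\cJ^n$ where $\pi$ divides every $y_i^m$. So $T\times\cJ^n$ is the increasing union
of the $T_m$. Setting $M_m:=\cF(T_m)$, we get
$$R\Gamma(T\times\cJ^n,\cF\otimes_zG)=R\varprojlim_m(M_m\otimes_zG).$$

The Banach space $M_m$ consists of the series with $|c_\nu||\pi|^{|\nu|/m}\to0$, and $M[y]$ is dense
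in it. A sequence of Banach spaces whose transition maps are continuous with dense images has no
$R^1\varprojlim$ (\cite[$0_{\rm III}$, 13.2.4]{ega}). Hence $R\varprojlim M_m=M\ps y$.

Completions of noetherian rings are flat, so $\cK(T_m)$ is flat over $\cK(T)[y]=\cK(T)[z]$. Therefore
$M_m\otimes_zG=(M\otimes_\Q G)\otimes_{\cK(T)[z]}\cK(T_m)$ is exact in $G$. A finite free resolution
of $G$ now gives
$$M\ps y\otimes^L_zG=R\varprojlim_m(M_m\otimes_zG).$$
The left side lies in degrees $\leq0$ and the right side in degrees $\geq0$. Both claims follow.
\end{proof}

The $p$-adic size of $1/(\nu_i+1)$ grows at most polynomially. Hence termwise integration in $y_i$ preserves
$M\ps y$. It is a right inverse of $\partial_i$, and it commutes with the operators in the other variables.
In particular it gives a homotopy equivalence between $M$ and the de Rham complex
$M\ps y\otimes\bigwedge(dy_1,\ldots,dy_n)$.

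\begin{lemm}\label{lemm:kos}
Assume that $1\leq r\leq n$ and $b_1\cdots b_r\in\cJ(T)$. Then the Koszul complex of the commuting operators
$\partial_1\circ z_1,\ldots,\partial_r\circ z_r,\partial_{r+1},\ldots,\partial_n$ on $M\ps y$ is acyclic.
\end{lemm}
\begin{proof}
Set $\sigma_if:=(f-f|_{y_i=0})/y_i$. Then
$$\partial_i\circ z_i=(\partial_i\circ y_i)\circ(1+b_i\sigma_i).$$
The first factor multiplies $y^\nu$ by $\nu_i+1$. It is bijective and commutes with the operators of the other
indices. So we may replace $\partial_i\circ z_i$ by $1+b_i\sigma_i$ without changing the isomorphism class of the
Koszul complex.

Each $1+b_i\sigma_i$ acts as $0$ on the cohomology of the new complex. Hence
$\xi:=\prod_{i\leq r}(-b_i\sigma_i)$ acts as $1$. Choose $l$ with $(b_1\cdots b_r)^l\in\pi\cO(T)$. Then
$\|\xi^l\|_\rho\leq|\pi|\rho^{-rl}<1$ for $\rho$ near $1$. Thus $1-\xi$ has the inverse $\sum_k\xi^k$, and the
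cohomology vanishes.
\end{proof}

\begin{defi}\label{defi:db}
A {\it disc bundle} is a sheaf $D$ which is locally isomorphic to $\cJ^n$. For an isocrystal $\cF$, let
$\DR(D,\cF)$ be the complex of sheaves whose value on an affine $T$ with $T\times D\simeq T\times\cJ^n$ is
$\cF(T)\ps y\otimes\bigwedge(dy_1,\ldots,dy_n)$.
\end{defi}

A morphism $T'\times\cJ^{n'}\to T\times\cJ^n$ over $T'\to T$ sends each $T'_m$ into some $T_{m'}$. It is
therefore an analytic map of relative open polydiscs, and forms can be pulled back along it. So $\DR(D,\cF)$ is
independent of the coordinates and functorial in $D$. By integration it is a resolution of $\cF$.
If $j$ is the localization morphism at $D$, then $\DR^0(D,\cF)=Rj_*j^*\cF$ by (\ref{lemm:disc}).

\section{Monodromy operators and Steenbrink filtered complexes}\label{sec:mon}
In this section we define $N$ and $(A,P)$. We first fix the homological algebra of \cite{st} and \cite{rz}.

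A {\it $\theta$-complex} is a complex $C$ of modules in degrees $\geq0$ with an endomorphism $\theta$ of
degree $1$ such that $d\theta+\theta d=0$ and $\Ker\,\theta={\rm Im}\,\theta$. Set $C^\flat:=C/\theta C$. We have
an exact sequence
\begin{equation*}
0\lo C^\flat[-1]\overset{\theta}{\lo}C\lo C^\flat\lo0.\tag{3.0.1}\label{eq:tri}
\end{equation*}
A morphism of $\theta$-complexes is an {\it equivalence} if it is a quasi-isomorphism on $C^\flat$, and hence on $C$.

Let $W$ be an increasing filtration of $C$ with $\tau_j\subset W_j$ and $\theta W_j\subset W_{j+1}$, for example
$W=\tau$. Define a filtered complex $A(C,W)$ by
$$A(C,W)^q:=\bigoplus_{j\geq0}(C/W_j)^{q+1},\qquad
P_k:=\bigoplus_{j\geq0}W_{\max\{2j+k+1,j\}}/W_j.$$
The differential is $-d+\theta$, where $\theta$ raises $j$ by one. The sums are finite in each degree.
Since $\theta P_k\subset P_{k-1}$,
\begin{equation*}
\gr_k^PA(C,W)=\bigoplus_{j\geq\max\{-k,0\}}(\gr^W_{2j+k+1}C)[1].\tag{3.0.2}\label{eq:gr}
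\end{equation*}
Sending $x$ to $\theta x$ in the summand $j=0$ gives a natural morphism of complexes
$\theta\colon C^\flat\to A(C,W)$. Filtering by $j$, we see that the functor $A$ preserves filtered quasi-isomorphisms.

If $\Psi$ is a complex in degrees $\geq 0$ with an endomorphism $N$, its mapping fiber
$$\MF(N):=\Psi\oplus\theta\Psi,\qquad d(x+\theta x'):=dx+\theta(Nx-dx'),$$
is a $\theta$-complex with $\MF(N)^\flat=\Psi$. The same formulas make sense for any bounded below $\Psi$, and
$\Psi\mapsto A(\MF(N),\tau)$ is a functor $D^+(\cK[N])\to{\rm D}^+{\rm F}(\cK)$.

Now we construct $N$. Let $\bS$ be the log formal scheme over $\oS$ which is locally the affine line
with coordinate $t$ and log structure generated by $t$. The local pieces are glued by the changes
$t\mapsto ct$ $(c\in\cO_S^*)$ of the generator. Then $S\subset\bS$ is the locus $t=0$. For an $\oS$-morphism
from $X$ to a log formal scheme $Y$, define a sheaf $h_Y$ in $(X/\oS)_\conv$ by
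$$h_Y(T):=\{\text{$\oS$-morphisms $T\to Y$ extending $U\to X\to Y$}\}.$$
We define $h_{\mathring Y}$ in $(\oX/\oS)_\conv$ in the same way.

The liftings to ${\mathcal M}_T$ of a section of ${\mathcal M}_U$ form a torsor under $1+J$. A section of
$h_{\bS}$ is a lifting $\tilde t$ of $t$. Hence $h_{\bS}$ is a torsor under $1+\cJ$, and the action is independent of
the generator $t$. In particular $h_{\bS}$ is a disc bundle: once $\tilde t$ is chosen, its sections are the
$\tilde t(1+y)$. The form $d\log t=dy/(1+y)$ and the ideal $t\cK$ generated by the image of $\tilde t$ do not
depend on the choices. Set
$$\wt E:=\eps^*E/t\,\eps^*E,\qquad\cN:=\DR^0(h_{\bS},\wt E),\qquad N:=(1+y)\frac{\partial}{\partial y}.$$
Thus $\wt E$ is an isocrystal, and $N$ is the derivative of the action of $1+\cJ$ on $\cN$. With
$\theta=d\log t\wedge$, the complex $\DR(h_{\bS},\wt E)$ is the mapping fiber of $N$ on $\cN$.

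\begin{prop}\label{prop:N}
We have $R\iota_*\eps_{X/S}^*E=\cN$.
\end{prop}
\begin{proof}
An enlargement of $X/S$ is an enlargement of $X/\oS$ with a section of $h_S$. So $\iota$ is the
localization at $h_S$, which is the subsheaf $t=0$ of $h_{\bS}$. Let $T$ be affine with a chosen $\tilde t$.
By (\ref{eq:zero}) and (\ref{lemm:disc}),
$$R\Gamma(T\times h_S,\eps^*E)=R\Gamma(T\times h_{\bS},\wt E)=\cN(T).$$
\end{proof}

\begin{defi}\label{defi:A}
Represent $\Psi=R\eps_*\cN$ by $\eps_*\Gd(\cN)$ with its endomorphism $N$. Set
$$H:=\MF(N)=\eps_*\Gd(\DR(h_{\bS},\wt E)),\qquad(A,P):=A(H,\tau).$$
\end{defi}

Since $\DR(h_{\bS},\wt E)$ resolves $\wt E$, we have $H\simeq R\eps_*\wt E$. This gives canonical morphisms
\begin{equation*}
R\eps_*\eps^*E\lo H,\qquad\theta\colon\Psi=H^\flat\lo A.\tag{3.2.1}\label{eq:maps}
\end{equation*}
Whether they are isomorphisms is a local question on $X$.

\section{Linearized de Rham complexes}\label{sec:lin}
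In this section we describe $H$ locally by power series.

Given a chart (\ref{eq:chart}), let $\ol\cX$ be the \'etale lifting of $X$ over the completion of
${\mathbb A}^d_{\oS}$ along $\pi=x_1\cdots x_r=0$. Give it the log structure generated by $x_1,\ldots,x_r$, and
map it to $\bS$ by $t=x_1\cdots x_r$.

\begin{defi}\label{defi:fr}
A {\it frame} of $X$ is a log formal scheme $\cQ$ over $\bS$ which contains $X$ as an exact subscheme of
definition and is Zariski locally of the form $\ol\cX[[w_1,\ldots,w_s]]$. We write $z_1,\ldots,z_n$ for the local
coordinates $x_1,\ldots,x_d,w_1,\ldots,w_s$.
\end{defi}

Frames exist locally on $X$. They are formally log smooth over $\bS$, so any two are locally related by a
morphism over $\bS$ which is the identity on $X$. The variables $w$ are needed only in \S\ref{sec:com}.

Let $\cQ$ be a frame. A section of $h_{\oQ}$ over $T$ is a lifting to $\cO_T$ of the functions $z_i|_U$.
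So $h_{\oQ}$ is a disc bundle, with
$$z_i=b_i+y_i,\qquad b_1\cdots b_r\in\cJ(T).$$
For a section of $h_\cQ$ we lift $z_1,\ldots,z_r$ to ${\mathcal M}_T$ instead. So $h_\cQ$ is also a disc bundle, with
$$z_i=\tilde z_i(1+y'_i)\quad(i\leq r),\qquad z_i=b_i+y'_i\quad(i>r).$$

Let $\ol\omega$ be the exterior algebra over $\Q[z]$ on $d\log z_1,\ldots,d\log z_r,dz_{r+1},\ldots,dz_n$, and
set $\omega:=\ol\omega/t\ol\omega$, where $t=z_1\cdots z_r$. The {\it pole filtration} $P_k$ is spanned by the
products of at most $k$ forms $d\log z_i$ with forms without poles.

Let $\ol C_\cQ$ be the de Rham complex of the disc bundle $h_{\oQ}$, with coefficients in $E$ and log poles along
$t=0$. Set $C_\cQ:=\ol C_\cQ/t\ol C_\cQ$. For affine $T$ over a coordinate open set and $M=E(T)$,
\begin{equation*}
\ol C_\cQ(T)=M\ps y\otimes_z\ol\omega,\qquad C_\cQ(T)=M\ps y\otimes_z\omega,\tag{4.1.1}\label{eq:C}
\end{equation*}
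$$d=\sum_{i\leq r}d\log z_i\wedge z_i\partial_i+\sum_{i>r}dz_i\wedge\partial_i.$$
The form $d\log t=\sum_{i\leq r}d\log z_i$ is part of a basis, so $C_\cQ$ is a $\theta$-complex with
$\theta=d\log t\wedge$. It has the pole filtration $P$, which satisfies $\tau_k\subset P_k$ and
$\theta P_k\subset P_{k+1}$. By (\ref{lemm:disc}), $P_kC_\cQ(T)=M\ps y\otimes_zP_k\omega$, and likewise for subquotients.
All this is functorial in $\cQ$ by pull-back of forms.

\begin{prop}\label{prop:lin}
There are equivalences of $\theta$-complexes, functorial in $\cQ$,
$$H\lo\eps_*\Gd(\DR(h_\cQ,\wt E))\longleftarrow C_\cQ.$$
They identify $R\eps_*\eps^*E\to H$ with the projection $\ol C_\cQ\to C_\cQ$.
\end{prop}
\begin{proof}
The first arrow is the pull-back along $h_\cQ\to h_{\bS}$. This map is given by $1+y=\prod_{i\leq r}(1+y'_i)$, so it is
a projection $\cJ^n\to\cJ$ in the coordinates $y,y'_2,\ldots,y'_n$. Integration in $y'_2,\ldots,y'_n$ shows that
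$\DR(h_\cQ,\wt E)^\flat$ resolves $\cN$. Hence the first arrow is an equivalence.

Let $j$ and $\oj$ be the localizations at $h_\cQ$ and $h_{\oQ}$. Every section $T\to\cQ$ of $h_\cQ$ is strict,
because $U\to X\to\cQ$ is strict. So the log structure of $T$ is determined by $\mathring T\to\oQ$. This means that the
two localized sites are the same, and that $\eps\circ j=\oj$. On this site we have the isocrystal
$E\otimes\Omega^q_{\cQ/\oS}/t$, which is $E\otimes_z\omega^q$ in coordinates. Two applications of (\ref{lemm:disc}) give
\begin{equation*}
\DR^q(h_\cQ,\wt E)=Rj_*(E\otimes_z\omega^q),\qquad C^q_\cQ=R\oj_*(E\otimes_z\omega^q).\tag{4.2.1}\label{eq:lin}
\end{equation*}
Hence $C^q_\cQ=R\eps_*\DR^q(h_\cQ,\wt E)$.

The adjoint of this identification is the map $C_\cQ(\mathring T)\to\DR(h_\cQ,\wt E)(T)$ given by the substitution
$y_i=b_iy'_i$ $(i\leq r)$, $y_i=y'_i$ $(i>r)$. Here $b_i$ is the image of $\tilde z_i$ for $i\leq r$. For these $i$ the
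substitution carries $z_i\partial_i$ to $(1+y'_i)\partial/\partial y'_i$, and $d\log z_i$ becomes $dy'_i/(1+y'_i)$.
So it commutes with $d$ and $\theta$, and the second arrow is a quasi-isomorphism of $\theta$-complexes.
The same argument with $\omega^q/\theta\omega^{q-1}$ shows that it is an equivalence. With $\eps^*E$ and $\ol\omega$ in
place of $\wt E$ and $\omega$, it proves the last assertion.
\end{proof}

\section{$p$-adic purity}\label{sec:pur}
In this section we prove (\ref{theo:pur}) and (\ref{theo:main}) (1), (2).

\begin{prop}\label{prop:loc}
Let $\cQ$ be a frame of $X$, and write $C=C_\cQ$ and $\ol C=\ol C_\cQ$. The following are quasi-isomorphisms.

$(1)$ The morphisms $\ol C\to C$ and $E\to P_0C$.

$(2)$ For $k>0$, the morphism $E^{(k-1)}[-k]\to\gr^P_kC$ given by
$$f\otimes(i_1\wedge\cdots\wedge i_k)\longmapsto f\,d\log z_{i_1}\wedge\cdots\wedge d\log z_{i_k}.$$
It is independent of the coordinates and compatible with morphisms of frames.

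$(3)$ The morphism $\theta\colon C^\flat\to A(C,P)$.
\end{prop}
\begin{proof}
We evaluate on $T$ as in (\ref{eq:C}), and we use throughout that $M\ps y\otimes_z-$ is exact.

(1): Multiplication by $t$ identifies the Koszul complex in (\ref{lemm:kos}) with $t\ol C(T)$. So $t\ol C$ is acyclic.
Now $C=\ol C/t\ol C$ and $P_0C=\DR(h_{\oQ},E)/t\ol C$, and $\DR(h_{\oQ},E)$ resolves $E$.

(2): For $I\subset\{1,\ldots,r\}$, write $z_I=(z_i)_{i\in I}$ and $y_I=(y_i)_{i\in I}$. The basis of monomials shows that
$$\gr^P_k\omega=\bigoplus_{|I|=k}\Big(\bigwedge_{i\in I}d\log z_i\Big)\wedge\Omega^\bullet_{\Q[z]/(z_I)}.$$
So the summand $I$ of $\gr_k^PC(T)$ is the de Rham complex of $M\ps y/(z_I)$ in the variables $y_i$ $(i\notin I)$,
shifted by $-k$. Integration in these variables is $\Q[z_I]$-linear. It contracts the summand onto
$M\ps{y_I}/(z_I)$, placed in degree $k$.

By (\ref{eq:zero}) and (\ref{lemm:disc}), this module is $R\Gamma(V(z_I),E)$, where $V(z_I)\subset T\times\cJ^I$.
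An enlargement $T'\to T$ lifts to $V(z_I)$ if and only if $b_i\in\cJ(T')$ for all $i\in I$, and the lifting is then unique.
This condition says that $T'$ is an enlargement of $\oX_I$. Hence, for the immersion $a_I\colon\oX_I\to\oX$,
\begin{equation*}
M\ps{y_I}/(z_I)=R\Gamma(T,Ra_{I*}a_I^*E).\tag{5.1.1}\label{eq:a}
\end{equation*}
This defines the morphism in (2) and shows that it is a quasi-isomorphism. Intrinsically, $f$ is pulled back to the locus
$z_I=0$ of $T\times h_{\oQ}$. A change of coordinates or a morphism of frames multiplies the equation of a component
by a unit. This changes its $d\log$ by a form without poles, which does not affect $\gr^P_k$.

(3): It suffices to prove that the following sequence is exact for every $q\geq0$:
\begin{equation*}
0\lo\omega^q/\theta\omega^{q-1}\overset{\theta}{\lo}\omega^{q+1}/P_0\overset{\theta}{\lo}
\omega^{q+2}/P_1\overset{\theta}{\lo}\cdots.\tag{5.1.2}\label{eq:st}
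\end{equation*}
It is graded by the monomials $z_1^{\mu_1}\cdots z_r^{\mu_r}$ not divisible by $t$. In the component $\mu$, the filtration
$P$ counts the factors $d\log z_i$ with $\mu_i=0$. Choose one such $i$, and let $G$ be the part of the component not
involving $d\log z_i$. The component is $G\oplus\theta G$, and its $P_k$ is $P_kG\oplus\theta P_{k-1}G$. So
(\ref{eq:st}) becomes
$$0\lo G^q\lo\theta G^q\oplus G^{q+1}/P_0\lo\theta(G^{q+1}/P_0)\oplus G^{q+2}/P_1\lo\cdots,$$
which is split exact.
\end{proof}

\begin{proof}[Proof of {\rm (\ref{theo:pur})} and {\rm (\ref{theo:main}) (1), (2)}]
Work on an open set with a frame. By (\ref{prop:loc}) (1) and (2), $\gr_k^PC$ has cohomology only in degree $k$. So
$P_kC$ has cohomology only in degrees $\leq k$, and $C/P_kC$ only in degrees $>k$. Therefore
\begin{equation*}
(C_\cQ,\tau)\lo(C_\cQ,P)\quad\text{is a filtered quasi-isomorphism,}\tag{5.1.3}\label{eq:tau}
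\end{equation*}
and $\cH^k(C)=\cH^k(\gr^P_kC)$. By (\ref{prop:lin}) we obtain $\cH^0(H)\simeq E$ and $\cH^k(H)\simeq E^{(k-1)}$ for $k>0$.
These isomorphisms of sheaves are compatible with morphisms of frames, so they glue over $X$. Now
(\ref{theo:main}) (2) is the formula (\ref{eq:gr}).

The first morphism in (\ref{eq:maps}) is an isomorphism by (\ref{prop:lin}) and (\ref{prop:loc}) (1). By (\ref{prop:lin}) and
(\ref{eq:tau}), the second is locally the morphism in (\ref{prop:loc}) (3). This proves (\ref{theo:main}) (1).

It remains to describe $E$ as a kernel. The $j$-th summand of $A$ has cohomology only in degrees $\geq j$. Hence
$\cH^0(A)=\Ker(\theta\colon\cH^1(H)\to\cH^2(H))$. Since $d\log t=\sum d\log z_i$, this $\theta$ is the \v Cech differential
$E^{(0)}\to E^{(1)}$. By (\ref{theo:main}) (1), the last arrow of the exact sequence
$$0\lo\cH^0(H)\lo\cH^0(\Psi)\overset{N}{\lo}\cH^0(\Psi)\overset{\theta}{\lo}\cH^1(H)$$
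is injective with image $\cH^0(A)$. So $E=\cH^0(H)=\cH^0(\Psi)=\Ker(E^{(0)}\to E^{(1)})$.
\end{proof}

By (\ref{eq:a}), $E^{(m)}=Ra^{(m)}_*(a^{(m)*}E\otimes\varpi^{(m)})$. If no point lies on more than $r$ components, then
$\cH^k(H)=0$ for $k>r$. Thus $P_kA$ is acyclic for $k\leq-r$ and quasi-isomorphic to $A$ for $k\geq r$. So the direct image of
$(A,P)$ on $\oS$ gives a convergent spectral sequence, which is (\ref{eq:ss}) without the twists.

\section{Functoriality}\label{sec:fun}
In this section we prove (\ref{theo:main}) (3).

Write $v^*t=ct'^e$ with $c\in\cO_{S'}^*$. The same formula extends $v$ canonically to $\bS{}'\to\bS$.
Together with $\mathring g^*E\to E'$, pull-back of forms gives a morphism
$$g^{-1}\DR(h_{\bS},\wt E)\lo\DR(h_{\bS{}'},\wt E'),\qquad d\log t\longmapsto e\,d\log t'.$$
In degree $0$ it is a morphism $g^{-1}\cN\to\cN'$ which carries $N$ to $e^{-1}N'$. The usual base change morphism
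then gives $g^*\colon\mathring g^{-1}\Psi\to\Psi'$ in the derived category of $\mathring g^{-1}\cK[N]$-modules, where $N$ acts on $\Psi'$
as $e^{-1}N'$. On mapping fibers we get
$$g^*\colon\mathring g^{-1}H\lo H',\qquad x+\theta x'\longmapsto g^*x+e\,\theta'g^*x'.$$
This preserves $\tau$ and satisfies $g^*\theta=e\,\theta'g^*$. Define $\mathring g^{-1}(A,P)\to(A',P)$ to be $e^{-j-1}g^*$ on the
$j$-th summand; this is the normalization of \cite[\S11]{nw}. It commutes with the differentials and with
$\theta\colon\Psi\to A$. It respects identities and compositions, because base change morphisms do and degrees multiply.
Its adjoint is the required morphism.

Now suppose that $g^*x_\lambda\in\cO_{X'}^*x_\lambda'^{\,e}$. On $\gr_k^P$ our morphism preserves the summands, and each summand
is a sheaf placed in one degree. So we may compute locally. By formal smoothness, $g$ extends locally to a morphism of frames
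$\cQ'\to\cQ$ over $\bS{}'\to\bS$. The arrows in (\ref{prop:lin}) are pull-backs of forms, so they identify $g^*$ with the
pull-back from $C_\cQ$ to $C_{\cQ'}$. It sends $d\log z_\lambda$ to $e\,d\log z'_\lambda$ modulo $P_0$. By (\ref{prop:loc}) (2), $g^*$ acts
on $\cH^{2j+k+1}(H)$ as $e^{2j+k+1}$ times the usual pull-back. Multiplying by $e^{-j-1}$ gives $e^{j+k}$. \qed

\section{Comparison theorems}\label{sec:com}
In this section we recall the complexes of \cite{nw} and prove (\ref{theo:N}) and (\ref{theo:crys}).

An {\it embedding system} consists of the \v Cech nerve $X_\bullet$ of a finite affine open covering of $X$ and a simplicial
immersion $X_\bullet\subset\ol{\mathcal P}_\bullet$ into log smooth $p$-adic formal schemes over $\bS$. Let $\cQ_\bullet$ be its
exactification, completed along $X_\bullet$ (\cite[(4.10)]{ka}, \cite[2.10]{s3}). Each $\cQ_m$ is formally log \'etale over
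$\ol{\mathcal P}_m$ and contains $X_m$ as an exact subscheme of definition.

\begin{lemm}\label{lemm:fr}
Each $\cQ_m$ is a frame of $X_m$.
\end{lemm}
\begin{proof}
We omit $m$ and work locally. By formal smoothness, the identity of $X$ extends to a morphism $\cQ\to\ol\cX$ over $\bS$.
Since $X\subset\cQ$ is exact, the kernel of the split surjection $\Omega^1_{\cQ/\bS}|_X\to\Omega^1_{X/S_1}$ has a basis
$dw_1,\ldots,dw_s$ with the $w_i$ in the ideal of $X$. The morphism $\cQ\to\ol\cX[[w]]$ is strict, and it induces an isomorphism on
$\Omega^1_{/\bS}$ by Nakayama's lemma. Both sides are formally log smooth over $\bS$, so it is formally \'etale. Since it is the identity on the
subscheme of definition $X$, it is an isomorphism.
\end{proof}

Let $\eta$ be the augmentation from the convergent or Zariski topos of $\oX_\bullet$ to that of $\oX$. Descent for open
coverings says that $R\eta_*\eta^{-1}$ is the identity on bounded below (filtered) complexes. We compute $R\eta_*$ by the
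total complex of the direct images of Godement resolutions, so that it preserves $\theta$-complexes. All morphisms below
are natural in the embedding system, and any two systems are dominated by a third. Hence the resulting isomorphisms are canonical.

\begin{proof}[Proof of {\rm (\ref{theo:N})}]
The linearized complex of \cite[\S5, \S6]{nw} has the terms $\oj_*(E\otimes\Omega^q_{\cQ/\oS}/t)$, with the differential
induced by that of $\DR(h_\cQ,\eps^*E)$. By the proof of (\ref{prop:lin}) it is $C_\cQ$. The definitions in
\cite[\S8, \S9]{nw} therefore read
$$(\wt R\eps_*\eps^*E,P):=R\eta_*(C_{\cQ_\bullet},P),\qquad
(A_\conv(X/S,E),P):=A(R\eta_*C_{\cQ_\bullet},\tau).$$
By (\ref{prop:lin}), $\eta^{-1}H$ and $C_{\cQ_\bullet}$ are equivalent $\theta$-complexes. Descent and (\ref{eq:tau}) give
$(\wt R\eps_*\eps^*E,P)\simeq(H,\tau)$ and $(A_\conv,P)\simeq(A,P)$. These isomorphisms respect the morphism $\theta$ from $\Psi$ and the
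triangle (\ref{eq:tri}), which is \cite[(1.3.2)]{nw}.

For $A^N_\conv$ we repeat the short argument of \cite[\S10]{nw} (cf.~\cite{sz}). Adjoin to $C=C_{\cQ_\bullet}$ a variable $\ell$ with
$d\ell=d\log t$, and let $C^N$ be the mapping fiber of $-\partial/\partial\ell$ on $C[\ell]$. The sign is dictated by our convention for
mapping fibers. By definition $(A^N_\conv,P)=A(R\eta_*C^N,\tau)$. The operator $\partial/\partial\ell$ is split surjective in each degree with
kernel $C$. This remains true if $\ell$ is adjoined before applying $\oj_*$, as in \cite{nw}. So $C\to C^N$ is a quasi-isomorphism.
The map
$$C^N\lo C,\qquad x+\theta x'\longmapsto x|_{\ell=0}+d\log t\wedge x'|_{\ell=0}$$
is a left inverse of it which commutes with $d$ and $\theta$. Applying $A(R\eta_*(-),\tau)$ finishes the proof.
\end{proof}

Now assume that $\pi\cV$ has a PD-structure. For a frame $\cQ$, let $\fD$ be the $p$-adically complete PD-envelope of $X$ in
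$\cQ\times_{\bS}S$ over $S$. Locally $\cQ\times_{\bS}S=\cX[[w]]$, where $\cX:=\ol\cX\times_{\bS}S$ is a flat lifting of $X$. Hence
$\cO_\fD$ is the completed PD-polynomial algebra $\cO_\cX\langle w\rangle$. Moreover $T:=\mathring\cX$ is an enlargement of $\oX$,
and the subsheaf $t=0$ of $h_{\oQ}$ is $T\times\cJ^s$.

Since $w_i^m=m!\,w_i^{[m]}$, the morphism $\mathring\fD\to\oQ$ factors through the enlargement $T_m$ in the proof of
(\ref{lemm:disc}) for large $m$. Pulling back $E$ and its connection, we obtain a module with connection $E_\fD$, which is
independent of $m$ and of the coordinates. Set
$$C^{\rm PD}_\cQ:=E_\fD\otimes_{\cO_\cQ}\Omega^\bullet_{\cQ/\oS},\qquad
(A_{\rm PD},P):=R\eta_*A(C^{\rm PD}_{\cQ_\bullet},P),$$
where $C_\cQ^{\rm PD}$ has the pole filtration and $\theta=d\log t\wedge$. This is the complex of \cite[\S14]{nw}.

By the definition of $\Xi$ (\cite{oc}, \cite[5.3.1]{s1}, \cite[\S2]{s3}), the value of $K\otimes L$ on $\fD$ is $E_\fD$.
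Kato's theorem (\cite[(6.4)]{ka}; see \cite[\S1]{s3} for the $p$-adic form) states that the log de Rham complex of the value of a
crystal on the log PD-envelope of a log smooth embedding computes $Ru^{\rm crys}_{X/S*}$ of the crystal. Thus
\begin{equation*}
Ru^{\rm crys}_{X/S*}L\otimes^L_\cV K=R\eta_*\big((C^{\rm PD}_{\cQ_\bullet})^\flat\big).\tag{7.1.1}\label{eq:kato}
\end{equation*}

\begin{proof}[Proof of {\rm (\ref{theo:crys})}]
First let $X$ be affine and $\cQ=\ol\cX[[w]]$. Let $G$ be one of the modules $P_k\omega^q/P_j\omega^q$ $(j\leq k)$ or
$\omega^q/\theta\omega^{q-1}$. It has the form $G_0[w]$ with $G_0$ finitely generated over $\Q[x]/(t)$. By (\ref{lemm:disc}), the
corresponding subquotient of $C^q_\cQ$ is $R\oj_*(E\otimes_zG)$. By (\ref{eq:zero}) and (\ref{lemm:disc}), its cohomology is
$$R\Gamma(h_{\oQ},E\otimes_zG)=R\Gamma(T\times\cJ^s,E\otimes_zG)=(E(T)\otimes_{\Q[x]}G_0)\ps w.$$
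So all these subquotients are $u_*$-acyclic. For every frame we therefore have
\begin{equation*}
Ru_*A(C_\cQ,P)=A(u_*C_\cQ,P),\qquad Ru_*(C_\cQ^\flat)=(u_*C_\cQ)^\flat.\tag{7.1.2}\label{eq:u}
\end{equation*}

The differential of $u_*C_\cQ$ is the connection of $E$, since both take the linear term of the Taylor expansion in $y$.
Pull-back to $\fD$ thus gives a morphism of filtered $\theta$-complexes, functorial in $\cQ$:
\begin{equation*}
u_*C_\cQ\lo C^{\rm PD}_\cQ.\tag{7.1.3}\label{eq:res}
\end{equation*}
In the local situation, set $B:=\Gamma(X,u_*C_{\ol\cX})$. The connection on $\cQ$ is pulled back from $\ol\cX$. So on sections
(\ref{eq:res}) is the inclusion
$$B\ps w\otimes\bigwedge(dw_1,\ldots,dw_s)\lo B\langle w\rangle\otimes\bigwedge(dw_1,\ldots,dw_s).$$
Here $B\langle w\rangle$ consists of the series $\sum c_\nu w^{[\nu]}$ with $c_\nu\to0$. The differential is that of $B$ plus the
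exterior derivative in $w$, while $P$ and $\theta$ come from $B$. Integration in $w$ preserves both sides, and it contracts both onto $B$,
compatibly with $P$ and $\theta$. Hence (\ref{eq:res}) is a filtered quasi-isomorphism and an equivalence.

For general $X$, we combine descent, (\ref{prop:lin}), (\ref{eq:tau}), (\ref{eq:u}) and (\ref{eq:res}):
\begin{align*}
Ru_*(A,P)&\simeq R\eta_*A(u_*C_{\cQ_\bullet},P)\iso(A_{\rm PD},P),\\
Ru_*\Psi&\simeq R\eta_*\big((u_*C_{\cQ_\bullet})^\flat\big)\iso R\eta_*\big((C^{\rm PD}_{\cQ_\bullet})^\flat\big).
\end{align*}
By (\ref{eq:kato}) these are the two rows in (\ref{theo:crys}). The square commutes because $\theta\colon C^\flat\to A(C,W)$ is natural.
\end{proof}

\begin{rema}
Suppose that $\pi\in\pi'\cV$. A frame of $X$ is also a frame of $X\bmod\pi'$, and the formula above for $u_*C_\cQ$ is the same
for both; it does not use a PD-structure. Hence $Ru_*(A,P)$ does not change under reduction modulo $\pi'$.
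\end{rema}

\end{document}
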